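\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wtil}[1]{\widetilde{#1}}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Jac}{Jac}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Fitting ideals of Jacobian groups]{A short proof of Kataoka's formula for Fitting ideals of Jacobian groups of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

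\begin{document}

\begin{abstract}
For a finite abelian covering of graphs, Kataoka computed the Fitting ideal of the Jacobian group modulo the norm element.
We give a short proof of his formula, in which the maximal minors of one presentation are evaluated by the Leibniz rule in an exterior algebra.
The same argument determines the Fitting ideal of the Jacobian group itself over the integral group ring.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every finite connected graph $X$ has a Jacobian group $\Jac(X)$, a finite abelian group defined by its Laplacian (see \S \ref{sec:graph}).
If $Y/X$ is a covering of connected graphs with abelian Galois group $\Gamma$, then $\Jac(Y)$ is a $\Z[\Gamma]$-module, and one may ask for its Fitting ideal.

Kataoka \cite{Kat24} answered this question modulo the norm element $N_{\Gamma} = \sum_{\gamma \in \Gamma} \gamma$.
The purpose of this paper is to prove his theorem by a short and self-contained argument.
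As a by-product, we find that it is unnecessary to divide by $N_{\Gamma}$.

\subsection{Main result}\label{ss:main}

Let $Y/X$ and $\Gamma$ be as above, and put $R = \Z[\Gamma]$.
Let $Z_{Y/X} \in R$ be the determinant over $R$ of the Laplacian of $Y$ (Definition \ref{defn:Z}); in \cite{Kat24} it is also denoted by $Z_{X, \Gamma}$.

Write $\Gamma = \Delta_1 \times \cdots \times \Delta_s$ with $s \geq 1$, where $\Delta_l$ is generated by an element $\sigma_l$ of order $n_l \geq 1$.
Put
\[
\tau_l = \sigma_l - 1, \qquad
\nu_l = \sum_{j=0}^{n_l-1} \sigma_l^j, \qquad
D_l = \sum_{j=0}^{n_l-1} j \sigma_l^j, \qquad
\hat{\nu}_l = \prod_{k \neq l} \nu_k.
\]
Multiplying out, we find
\begin{equation}\label{eq:basic}
\tau_l \nu_l = 0, \qquad \tau_l D_l = n_l - \nu_l, \qquad \nu_l \hat{\nu}_l = N_{\Gamma}.
\end{equation}
We define elements
\[
\theta_l = Z_{Y/X} \cdot \hat{\nu}_l \cdot \frac{D_l}{n_l} \in \Q[\Gamma] \qquad (1 \leq l \leq s)
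\]
and an ideal
\[
\fa = \left(\nu_1^{e_1} \cdots \nu_s^{e_s} \tau_1^{f_1} \cdots \tau_s^{f_s} \ \middle| \ e_l \in \{0, 1\},\ f_l \geq 0,\ \textstyle\sum_{l} (e_l + f_l) = s - 2 \right)
\]
of $R$.
In particular, $\fa = 0$ if $s = 1$.

\begin{thm}[{Kataoka \cite[Theorem 1.1]{Kat24}}]\label{thm:main}
The elements $\theta_1, \dots, \theta_s$ lie in $R$, and
\[
\Fitt_{R/(N_{\Gamma})}(\Jac(Y)/N_{\Gamma}\Jac(Y))
\]
is the image in $R/(N_{\Gamma})$ of the ideal $(\theta_1, \dots, \theta_s) + Z_{Y/X} \fa$.
\end{thm}

The determination of $\Fitt_R(\Jac(Y))$ was left open in \cite[\S 1.1]{Kat24}.
A few more lines of our proof show that just one generator has to be added.

\begin{thm}\label{thm:full}
We have
\[
\Fitt_R(\Jac(Y)) = (\theta_1, \dots, \theta_s) + Z_{Y/X} \fa + (\# \Jac(X) \cdot N_{\Gamma}).
\]
\end{thm}

\begin{rem}
We know of no proof of Theorem \ref{thm:main} other than the original one, and of no earlier statement of Theorem \ref{thm:full}.
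Related algebraic computations in number theory are due to Greither--Kurihara \cite{GK15}, Atsuta--Kataoka \cite{AK23}, and Gambheera--Popescu \cite[Appendix]{GP25}.
For branched coverings of graphs, Gambheera \cite{Gam26} recently obtained Fitting ideals directly from a presentation.
His formulas concern the Picard group, rather than its degree zero part $\Jac(Y)$.
\end{rem}

\subsection{Idea of proof}\label{ss:idea}

The proof in \cite[\S\S 3--4]{Kat24} first uses the shift theory of \cite{Kat20} to pass from the Jacobian group to a quotient of the augmentation ideal.
The Fitting ideal of that quotient is then reduced to the maximal minors of certain matrices over polynomial rings.
These minors are indexed by auxiliary graphs and are evaluated by studying cycles, rooted trees, and degree sequences.

We instead present $\Jac(Y)$ itself and view the maximal minors as exterior products of relations.
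The Leibniz rule for the Koszul differential $\partial$ is then used twice.
It shows that any product of relations of the augmentation ideal that involves a Koszul relation is a multiple of a single element $\partial \bm{x}$.
It also shows that the product of $\partial \bm{x}$ with the Laplacian relations has coefficient $\pm Z_{Y/X}$.
The few remaining minors are handled by \eqref{eq:basic}.
Thus we need neither the shift theory nor the evaluation of the minors by trees.

Several ingredients are borrowed.
The presentation of the augmentation ideal in Lemma \ref{lem:ker} is the one used in \cite{GK15, AK23, Kat24}, and the use of $\tau_l D_l = n_l - \nu_l$ in this problem is due to Kataoka.
Lemma \ref{lem:mono} amounts to a special case of the computation of higher Fitting ideals in \cite[\S 4]{AK23}.
We prove it by a triangular choice of relations, of the kind that also occurs in \cite[\S 4.2]{Kat24}.
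The Koszul formalism is standard \cite[\S 1.6]{BH93}.
Extracting a common factor from minors by means of a linear relation is a classical device in the theory of Alexander polynomials (cf.~\cite{Fox54}).

\subsection{Organization of this paper}

Notation for graphs is fixed in \S \ref{sec:graph}.
We write down the presentation of $\Jac(Y)$ in \S \ref{sec:pres} and compute its minors in \S \ref{sec:alg}.
Appendix \ref{sec:app} states the textbook facts on Fitting ideals and exterior algebras that we use.

\section{Graphs and their Jacobian groups}\label{sec:graph}

Our conventions agree with \cite[\S 2]{Kat24}.
A graph $X$ has a finite set $V_X$ of vertices and a finite set $\bE_X$ of directed edges.
Each edge $e$ has an origin $o(e)$, a terminus $t(e)$, and an inverse $\ol{e} \neq e$, with $\ol{\ol{e}} = e$ and $o(\ol{e}) = t(e)$.
Loops and multiple edges may occur.

\begin{defn}
Let $X$ be connected.
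Let $\Div(X) = \bigoplus_{v \in V_X} \Z [v]$, and let $\Div^0(X)$ consist of the elements whose coefficients sum to zero.
The Laplacian $\cL_X \colon \Div(X) \to \Div(X)$ and the Jacobian group are given by
\[
\cL_X [v] = \sum_{o(e) = v} ([o(e)] - [t(e)]),
\qquad
\Jac(X) = \Div^0(X)/\cL_X \Div(X).
\]
\end{defn}

Let $Y/X$ be a Galois covering of connected graphs with abelian Galois group $\Gamma$.
Then the edges with origin $w \in V_Y$ map bijectively to the edges whose origin is the image of $w$, and $\Gamma$ acts simply transitively on the fiber over each vertex and each edge of $X$.
Hence $\Div(Y)$ is free over $R = \Z[\Gamma]$, and $\cL_Y$ is $R$-linear.

\begin{defn}\label{defn:Z}
We put $Z_{Y/X} = \det_R(\cL_Y \mid \Div(Y)) \in R$.
\end{defn}

\section{Reduction to an algebraic problem}\label{sec:pres}

Let $V_X = \{v_1, \dots, v_m\}$ and choose a vertex $w_i$ of $Y$ over each $v_i$.
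The elements
\[
y_1 = [w_1], \qquad y_i = [w_i] - [w_1] \quad (2 \leq i \leq m)
\]
form an $R$-basis of $\Div(Y)$.
In terms of the augmentation ideal $I = (\tau_1, \dots, \tau_s)$, we have
\[
\Div^0(Y) = I y_1 \oplus R y_2 \oplus \cdots \oplus R y_m.
\]
Let $F$ be the free $R$-module with basis $x_1, \dots, x_s, y_2, \dots, y_m$, and define a surjection
\[
\pi \colon F \to \Div^0(Y), \qquad \pi(x_l) = \tau_l y_1, \quad \pi(y_i) = y_i.
\]
Let $\cS \subset F$ consist of the \emph{norm relations} $\nu_l x_l$ ($1 \leq l \leq s$) and the \emph{Koszul relations} $\tau_k x_l - \tau_l x_k$ ($k \neq l$).

\begin{lem}\label{lem:ker}
The kernel of $\pi$ is generated by $\cS$.
\end{lem}

\begin{proof}
The kernel consists of the elements $\sum_l a_l x_l$ with $\sum_l a_l \tau_l = 0$, so it contains $\cS$.
Sending $T_l$ to $\tau_l$ identifies $R$ with the quotient of $\Z[T_1, \dots, T_s]$ by the polynomials $(1 + T_l)^{n_l} - 1 = \wtil{\nu}_l T_l$, where $\wtil{\nu}_l$ lifts $\nu_l$.
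Thus $\sum_l a_l \tau_l = 0$ lifts to a polynomial identity
\[
\sum_l (\wtil{a}_l - b_l \wtil{\nu}_l) T_l = 0.
\]
The relations among the variables $T_1, \dots, T_s$ are generated by the $T_k x_l - T_l x_k$.
(Indeed, modulo these we may assume that the coefficient $g_l$ of $x_l$ involves only $T_l, \dots, T_s$, and then no two of the $g_l T_l$ share a monomial.)
Mapping back to $R$ gives the lemma.
\end{proof}

\begin{lem}\label{lem:lift}
There are $\lambda_1, \dots, \lambda_m \in F$ such that $\pi(\lambda_i) = \cL_Y [w_i]$ and $\lambda_1 + \cdots + \lambda_m \in IF$.
\end{lem}

\begin{proof}
For $e \in \bE_X$, let $e'$ be the lift of $e$ whose origin is one of the $w_i$, and put $\delta_e = [o(e')] - [t(e')] \in \Div^0(Y)$.
The chosen lift of $\ol{e}$ is $\gamma \ol{e'}$ for some $\gamma \in \Gamma$, so $\delta_e + \delta_{\ol{e}} = (1 - \gamma) \delta_e$.
Therefore
\[
\sum_{i=1}^m \cL_Y [w_i] = \sum_{e \in \bE_X} \delta_e \in I \Div^0(Y) = \pi(IF).
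\]
Lift this sum to $u \in IF$, choose any lifts $\lambda_2, \dots, \lambda_m$, and put $\lambda_1 = u - \lambda_2 - \cdots - \lambda_m$.
\end{proof}

Fix such $\lambda_i$.
Then $\Jac(Y)$ is the quotient of $F$ by the submodule generated by $\cS$ and $\lambda_1, \dots, \lambda_m$.
In the exterior algebra $\bigwedge F$ over $R$, put
\[
\bm{x} = x_1 \wedge \cdots \wedge x_s, \qquad
\bm{\lambda} = \lambda_1 \wedge \cdots \wedge \lambda_m, \qquad
\omega = \bm{x} \wedge y_2 \wedge \cdots \wedge y_m.
\]
By definition, $\Fitt_R(\Jac(Y))$ is generated by the coefficients of $\omega$ in the products of $s + m - 1$ elements of $\cS \cup \{\lambda_1, \dots, \lambda_m\}$.
We call these coefficients the \emph{minors}.

\section{Algebraic result}\label{sec:alg}

\subsection{Key proposition}

For $u \in F$, let $\partial u \in R$ be the $y_1$-coordinate of $\pi(u)$, so that $\partial x_l = \tau_l$.
Extend $\partial$ to $\bigwedge F$ by the Leibniz rule \eqref{eq:Leibniz}.
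Note that $\partial$ kills $\cS$, and that the Koszul relations are the elements $\partial(x_k \wedge x_l)$.

Let $L$ be the $m \times m$ matrix whose $i$-th row lists the coordinates of $\cL_Y [w_i]$ in the basis $y_1, \dots, y_m$.
The change of basis from $([w_i])_i$ to $(y_i)_i$ has determinant $1$, so $\det L = Z_{Y/X}$.
The $i$-th row of $L$ consists of $\partial \lambda_i$ followed by the coefficients of $y_2, \dots, y_m$ in $\lambda_i$.
Since $\bm{x} \wedge x_l = 0$ for all $l$, we have
\begin{equation}\label{eq:cof}
\bm{x} \wedge \bigwedge_{j \neq i} \lambda_j = c_i \, \omega,
\end{equation}
where $c_i$ is the determinant of $L$ with its $i$-th row and first column removed.

\begin{prop}\label{prop:key}
We have $\partial \bm{x} \wedge \bm{\lambda} = (-1)^{s-1} Z_{Y/X} \, \omega$ and $N_{\Gamma} \bm{\lambda} = 0$.
\end{prop}

\begin{proof}
The product $\bm{x} \wedge \bm{\lambda}$ is zero, as its degree exceeds the rank of $F$.
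Applying $\partial$ to it and using \eqref{eq:cof}, we get
\[
(-1)^{s-1} \partial \bm{x} \wedge \bm{\lambda}
= \bm{x} \wedge \partial \bm{\lambda}
= \sum_{i=1}^m (-1)^{i-1} (\partial \lambda_i) \, c_i \, \omega
= (\det L) \, \omega.
\]
The second assertion follows from $\bm{\lambda} = (\lambda_1 + \cdots + \lambda_m) \wedge \lambda_2 \wedge \cdots \wedge \lambda_m$, Lemma \ref{lem:lift}, and $N_{\Gamma} I = 0$.
\end{proof}

The ideal $\fa$ enters through the next lemma.

\begin{lem}\label{lem:mono}
Let $s \geq 2$.
The products $x_k \wedge x_l \wedge \rho_3 \wedge \cdots \wedge \rho_s$, with $k \neq l$ and $\rho_3, \dots, \rho_s \in \cS$, generate the $R$-module $\fa \bm{x}$.
\end{lem}

\begin{proof}
Such a product vanishes if a norm relation is repeated.
Otherwise, expanding it shows that it lies in $\fa \bm{x}$.

Conversely, let $\mu$ be a nonzero monomial in the definition of $\fa$.
It does not contain both $\tau_l$ and $\nu_l$ for any $l$, because $\tau_l \nu_l = 0$.
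The lemma is unaffected by permuting $1, \dots, s$, so we may assume that the indices of the $\tau$'s in $\mu$ form an initial segment and those of the $\nu$'s form a final segment.
Then, for some $2 \leq r \leq s$,
\[
\mu = \tau_{l_3} \tau_{l_4} \cdots \tau_{l_r} \cdot \nu_{r+1} \cdots \nu_s,
\]
where the (possibly empty) sequence $l_3 \leq \cdots \leq l_r$ starts at $1$ and increases by at most $1$ at each step.
In particular, $l_j < j$.
Take
\[
\rho_j = \tau_{l_j} x_j - \tau_j x_{l_j} \quad (3 \leq j \leq r),
\qquad
\rho_j = \nu_j x_j \quad (r < j \leq s).
\]
Since $x_1 \wedge \cdots \wedge x_{j-1} \wedge x_{l_j} = 0$, multiplying from left to right gives $x_1 \wedge x_2 \wedge \rho_3 \wedge \cdots \wedge \rho_s = \mu \bm{x}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

Up to sign, a minor is the coefficient of $\omega$ in a product $\rho \wedge \lambda'$, where $\rho$ is a product of $d$ elements of $\cS$ and $\lambda'$ is a product of $s + m - 1 - d$ of the $\lambda_i$, taken in increasing order.
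We may discard the products with a repeated factor.
Then $d \geq s - 1$, and $\lambda' = \bm{\lambda}$ if $d = s - 1$.
There are three cases.

\smallskip
\emph{Case 1: some factor of $\rho$ is a Koszul relation.}
This requires $s \geq 2$.
As $\partial$ kills $\cS$, it kills the product $\rho'$ of the other factors, so
\[
\pm \rho = \partial(x_k \wedge x_l) \wedge \rho' = \partial(x_k \wedge x_l \wedge \rho').
\]
Here $x_k \wedge x_l \wedge \rho'$ has degree $d + 1$ and involves only $x_1, \dots, x_s$.
Hence $\rho = 0$ if $d \geq s$.
For $d = s - 1$, these elements $\rho$ generate $\fa \, \partial \bm{x}$ by Lemma \ref{lem:mono}.
By Proposition \ref{prop:key}, the minors in this case generate $Z_{Y/X} \fa$.

\smallskip
\emph{Case 2: $\rho$ is a product of $s - 1$ norm relations.}
Then $\pm \rho = \hat{\nu}_l \bm{x}_l$ for some $l$, where $\bm{x}_l = \bigwedge_{k \neq l} x_k$.
We have $\partial \bm{x} = \sum_k (-1)^{k-1} \tau_k \bm{x}_k$, so \eqref{eq:basic} gives
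\[
\hat{\nu}_l D_l \, \partial \bm{x}
= \pm \hat{\nu}_l D_l \tau_l \, \bm{x}_l
= \pm (n_l \hat{\nu}_l - N_{\Gamma}) \, \bm{x}_l.
\]
Multiplying by $\bm{\lambda}$ and using both parts of Proposition \ref{prop:key}, we obtain
\[
Z_{Y/X} \hat{\nu}_l D_l \, \omega = \pm n_l \, \rho \wedge \bm{\lambda}.
\]
Thus the minor is $\pm \theta_l$.
Every $l$ occurs, and in particular $\theta_1, \dots, \theta_s \in R$.

\smallskip
\emph{Case 3: $\rho$ is the product of all $s$ norm relations.}
Then $\pm \rho = N_{\Gamma} \bm{x}$, and by \eqref{eq:cof} the minors are $\pm N_{\Gamma} c_i$ for $1 \leq i \leq m$.

\smallskip
Altogether, we have shown
\begin{equation}\label{eq:final}
\Fitt_R(\Jac(Y)) = (\theta_1, \dots, \theta_s) + Z_{Y/X} \fa + N_{\Gamma} \cdot (c_1, \dots, c_m).
\end{equation}
Reducing modulo $N_{\Gamma}$ proves Theorem \ref{thm:main}.
\qed

\subsection{Proof of Theorem \ref{thm:full}}

Let $\varepsilon \colon R \to \Z$ be the augmentation map, so that $N_{\Gamma} c_i = \varepsilon(c_i) N_{\Gamma}$.
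The projection $\Div(Y) \to \Div(X)$ sends $\cL_Y [w_i]$ to $\cL_X [v_i]$, and it sends $y_2, \dots, y_m$ to a $\Z$-basis of $\Div^0(X)$.
Hence $\varepsilon(L)$ with its first column removed is a presentation matrix of $\Jac(X)$ over $\Z$.
Its maximal minors $\varepsilon(c_1), \dots, \varepsilon(c_m)$ therefore generate $\Fitt_{\Z}(\Jac(X)) = (\# \Jac(X))$.
So the last term of \eqref{eq:final} is $(\# \Jac(X) \cdot N_{\Gamma})$.
\qed

\begin{eg}
Let $X$ and $Y$ be the cycles of lengths $m$ and $mn$, with $\Gamma$ generated by a rotation $\sigma_1$ of order $n$.
Here $s = 1$ and $Z_{Y/X} = 2 - \sigma_1 - \sigma_1^{-1} = -\sigma_1^{-1} \tau_1^2$, so $\theta_1 = -\sigma_1^{-1} \tau_1$.
Theorem \ref{thm:full} gives
\[
\Fitt_R(\Jac(Y)) = (\tau_1, m N_{\Gamma}) = (\tau_1, mn).
\]
This agrees with the fact that $\Jac(Y)$ is cyclic of order $mn$ with trivial $\Gamma$-action.
\end{eg}

\appendix

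\section{Notes on Fitting ideals and exterior algebras}\label{sec:app}

Let $A$ be a commutative ring, $F$ a free $A$-module of finite rank $n$, and $\omega$ a basis of $\bigwedge^n F$.
Empty products and empty determinants are equal to $1$.

Suppose that $M$ is the quotient of $F$ by the submodule generated by a set $U$.
The Fitting ideal $\Fitt_A(M)$ is generated by the $n \times n$ minors of the matrix whose rows are the elements of $U$, that is, by the coefficients of $\omega$ in the products $u_1 \wedge \cdots \wedge u_n$ with $u_i \in U$.
It depends only on $M$ \cite[\S 3.1]{Nor76}.
It follows that $\Fitt_{A/J}(M/JM)$ is the image of $\Fitt_A(M)$ for every ideal $J$.
A diagonal presentation shows that $\Fitt_{\Z}(M) = (\# M)$ for a finite abelian group $M$.

Any linear form $\partial \colon F \to A$ extends to an $A$-linear endomorphism of $\bigwedge F$, the Koszul differential, by
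\[
\partial(u_1 \wedge \cdots \wedge u_d) = \sum_{i=1}^d (-1)^{i-1} (\partial u_i) \bigwedge_{j \neq i} u_j.
\]
For $\alpha \in \bigwedge^d F$ and $\beta \in \bigwedge F$, splitting this sum into two parts gives the Leibniz rule \cite[\S 1.6]{BH93}
\begin{equation}\label{eq:Leibniz}
\partial(\alpha \wedge \beta) = \partial \alpha \wedge \beta + (-1)^d \alpha \wedge \partial \beta.
\end{equation}

\end{document}
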